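\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\sign}{\mathop{\rm sign}\nolimits}
\newcommand{\Ga}{G^{\sim}_1}
\newcommand{\Gb}{G^{\sim}_{1,m=n+1}}
\newcommand{\Gc}{G^{\sim}_{1,m=1,(h/f)_x=0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}
}

\begin{document}

\par\noindent{\LARGE\bf
Admissible transformations of variable coefficient\\
diffusion--reaction equations\\
with power nonlinearities: a short proof\par}

{\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{144mm}{\small
The equations $f(x)u_t=(g(x)u^nu_x)_x+h(x)u^m$, $n\ne0$, are considered.
A short self-contained proof is given of the theorem of Vaneeva, Johnpillai,
Popovych and Sophocleous which describes all point transformations between them.
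In the variable $v=n\ln u$ such a transformation is a change of time combined with
an independent change of space. The first adds a constant in~$v$ to the source and
the second adds a multiple of~$e^v$. The theorem is read off from these two terms
without integrating any determining equation.
The same identity yields the equivalence groups and, after linearization,
the complete group classification.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this paper is the class of nonlinear evolution equations
\begin{equation}\label{eqFull}
f(x)u_t=(g(x)u^nu_x)_x+h(x)u^m,
\end{equation}
where $f$, $g$ and $h$ are smooth functions, $m$ and $n$ are real constants and $nfg\ne0$.
Such equations describe heat transfer in an inhomogeneous medium,
for instance in a plasma~\cite{KR}.

Group analysis of nonlinear diffusion began with Ovsiannikov~\cite{Ovs},
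and Dorodnitsyn~\cite{Dor} added a source depending on~$u$.
Class~\eqref{eqFull} was investigated by Vaneeva, Johnpillai, Popovych and
Sophocleous~\cite{VJPS}. The result which they single out as the key one
\cite[Theorem~7]{VJPS} describes the \emph{admissible}, or \emph{form-preserving},
transformations of the class, i.e.\ all point transformations taking one of its
equations to another. They also classified the Lie symmetries \cite[Table~1]{VJPS}.
The semilinear case $n=0$ and exponential nonlinearities were treated later
in~\cite{VPS09} and~\cite{VPS12}, and a description for general nonlinearities
was announced in~\cite{Van}.

We know of no simpler proof of the key theorem than the original one.
It uses the direct method of Kingston and Sophocleous~\cite{KS}.
A general point transformation is substituted into the equation, the result is split
with respect to the jet variables (this calculation is only summarized in~\cite{VJPS}),
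and the determining equations are integrated separately for each type of pair
$(m,\tilde m)$, with subcases for $n=-1$.
The equivalence groups and the Lie symmetries are computed by further calculations.

Our proof also compares coefficients, but most of this work is avoided.
The second prolongation of a general transformation is never written out,
since one of its coefficients is enough.
In the variable $v=n\ln u$ the dependent variable can only be shifted,
so that all remaining conditions come from a single quadratic polynomial,
and $n=-1$ is not singular.
Finally, the case-by-case integration is replaced by the question of when two
quantities vanish, one depending on~$t$ and the other on~$x$.

Several ingredients are known.
The variable~$v$ is, up to a constant, the logarithm of the pressure of porous medium
theory~\cite{Vaz}.
That the new time depends only on the old one is proved for general evolution equations
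in~\cite{KS,Mag}, and the independence of the new space variable from~$u$ for
quasilinear equations is recalled in~\cite{VPS12}; we reprove both facts.
Passing to a wider class which is closed under the transformations is a standard
device~\cite{PKE}.
The closest earlier calculation is \cite[Section~2]{VPS12}.
There the nonlinearities are exponential from the start, the dependent variable is
transformed affinely, and power nonlinearities are related to exponential ones by a limit process.
Here both kinds of equation belong to one family.

In Section~\ref{SecChoice} we find how the equations transform in the variable~$v$.
The equivalence groups of~\cite{VJPS} are identified in Section~\ref{SecGroups},
and the main theorem is proved in Section~\ref{SecAdm}.
No outside result is used in these sections.
The group classification is deduced in Section~\ref{SecLie}.
Theorems~\ref{ThmAdm} and~\ref{ThmLie} and their corollaries are due to~\cite{VJPS};
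our contribution is the proofs.

\section{Choice of variables and determining equations}\label{SecChoice}

The change $\tilde x=\int dx/g$ replaces $(f,g,h)$ by $(gf,1,gh)$.
As in~\cite{VJPS}, it is therefore enough to deal with the class
\begin{equation}\label{eqU}
f(x)u_t=(u^nu_x)_x+h(x)u^m.
\end{equation}

\begin{note}
We keep the conventions of~\cite{VJPS}.
The dependent variable is positive. (Where negative values make sense,
the change $u\to-u$ affects at most the signs of $f$ and~$h$.)
If $h$ vanishes identically then $m$ is taken to be $n+1$ or~$1$.
All considerations are local, on a product of intervals, and
the conditions $h\ne0$ and $(h/f)_x\ne0$ mean `not identically zero'.
\end{note}

Put $v=n\ln u$. Then $u^nu_x=e^{\kappa v}v_x/n$ with $\kappa=1+1/n$,
and equation~\eqref{eqU} becomes
\begin{equation}\label{eqV}
v_t=\frac{e^v}{f(x)}\bigl(v_{xx}+\kappa v_x^2\bigr)+R,
\end{equation}
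where
\begin{equation}\label{eqR}
R=H(x)e^{\mu v},\qquad H=\frac{nh}f,\qquad \mu=\frac{m-1}n.
\end{equation}
The values $m=1$ and $m=n+1$ correspond to $\mu=0$ and $\mu=1$.
In this section $\kappa$ may be any constant and $R$ any function of $(t,x,v)$.

Let $\tilde t=T$, $\tilde x=X$, $\tilde v=V$ be an invertible transformation of $(t,x,v)$
which connects~\eqref{eqV} with an equation of the same form having the arbitrary elements
$\tilde f$, $\tilde\kappa$,~$\tilde R$.
This means that the second-order jets satisfying the first equation go over into those
satisfying the second, on the dense open set where the prolongation is defined.
A function $v(t,x)$ and its image are linked by
\begin{equation}\label{eqGraph}
\tilde v(T,X)=V.
\end{equation}
The quantity $\lambda=V_v-\tilde v_{\tilde t}T_v-\tilde v_{\tilde x}X_v$
depends only on the first-order jet, and $\lambda\ne0$.
Indeed, the nonzero covector $dV-\tilde v_{\tilde t}\,dT-\tilde v_{\tilde x}\,dX$
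annihilates the tangent plane to the graph of~$v$,
and $\lambda$ is its value on the transversal vector~$\p_v$.

\medskip\noindent
\emph{Time.}
Let $\theta\p_t+\chi\p_x$ be the vector which the map $(t,x)\mapsto(T,X)$,
taken along the graph, sends to~$\p_{\tilde x}$.
Differentiating~\eqref{eqGraph} twice in this direction gives
\[
\tilde v_{\tilde x\tilde x}
=\lambda\,(\theta^2v_{tt}+2\theta\chi v_{tx}+\chi^2v_{xx})+\cdots,
\]
where $\theta$, $\chi$ and the omitted terms depend only on the first-order jet.
By the second equation so does the left-hand side,
whereas the first equation leaves $v_{tt}$ free. Hence $\theta=0$.
Thus $D_xT=T_x+T_vv_x$ vanishes, i.e.\ $T=T(t)$.
Here and below $D_t$ and $D_x$ are the total derivatives.

\medskip\noindent
\emph{Diffusivity.}
Now \eqref{eqGraph} gives $\tilde v_{\tilde x}=D_xV/D_xX$ and
\begin{equation}\label{eqChain}
T_t\,\tilde v_{\tilde t}=D_tV-\tilde v_{\tilde x}D_tX,\qquad
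(D_xX)^2\,\tilde v_{\tilde x\tilde x}=D_x^2V-\tilde v_{\tilde x}D_x^2X.
\end{equation}
Up to functions of $(t,x,v,v_x)$, the right-hand sides are $\lambda v_t$ and $\lambda v_{xx}$.
We insert them into the second equation, eliminate $v_t$ by~\eqref{eqV}
and compare the coefficients of~$v_{xx}$:
\[
\frac{e^V}{\tilde f(X)}=\frac{(X_x+X_vv_x)^2}{T_t}\,\frac{e^v}{f(x)}.
\]
The left-hand side does not contain~$v_x$. Therefore $X_v=0$ and
\begin{equation}\label{eqShift}
V=v+\sigma(t,x),\qquad e^\sigma=\frac{X_x^2\,\tilde f(X)}{T_t\,f(x)}.
\end{equation}

\noindent
\emph{Remaining terms.}
Put $w=v_x+\sigma_x=X_x\tilde v_{\tilde x}$.
By~\eqref{eqChain} and~\eqref{eqShift}, the second equation multiplied by~$T_t$ is
\[
v_t+\sigma_t-\frac{X_t}{X_x}w
=\frac{e^v}f\Bigl(v_{xx}+\sigma_{xx}-\frac{X_{xx}}{X_x}w+\tilde\kappa w^2\Bigr)+T_t\tilde R.
\]
Subtracting~\eqref{eqV}, in which $v_x=w-\sigma_x$, we obtain
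\[
R-T_t\tilde R+\sigma_t-\frac{X_t}{X_x}w
=\frac{e^v}f\Bigl((\tilde\kappa-\kappa)w^2
+\Bigl(2\kappa\sigma_x-\frac{X_{xx}}{X_x}\Bigr)w+\sigma_{xx}-\kappa\sigma_x^2\Bigr).
\]
The two equations are connected exactly when this is an identity in $(t,x,v,w)$.
The coefficient of~$w^2$ gives $\tilde\kappa=\kappa$.
The coefficient of~$w$ involves $v$ only through~$e^v$,
and so gives $X_t=0$ and $X_{xx}=2\kappa\sigma_xX_x$.
Then $\sigma=s(x)-\ln|T_t|$ by~\eqref{eqShift}, and the terms without~$w$ determine~$\tilde R$.
This proves the following statement.

\begin{lemma}\label{Lem}
A point transformation connects two equations of the form~\eqref{eqV} if and only if
$\tilde\kappa=\kappa$, the transformation is
\begin{equation}\label{eqTr}
\tilde t=T(t),\quad \tilde x=X(x),\quad \tilde v=v+s(x)-\ln|T_t|,
\qquad T_tX_x\ne0,\quad X_{xx}=2\kappa s_xX_x,
\end{equation}
and the arbitrary elements are related by
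\begin{equation}\label{eqLaw}
X_x^2\tilde f=\sign(T_t)\,e^sf,\qquad
R-T_t\tilde R=P(t)+\frac{S(x)}{f(x)}\,e^v,
\end{equation}
where $P=T_{tt}/T_t$ and $S=s_{xx}-\kappa s_x^2$.
\end{lemma}

Transformation~\eqref{eqTr} is the composition of its \emph{time part}
$(T,x,v-\ln|T_t|)$, which has $S=0$, and its \emph{space part} $(t,X,v+s)$, which has $P=0$.
Observe that $2\kappa S$ is the Schwarzian derivative of~$X$.

\section{Equivalence transformations}\label{SecGroups}

The three groups in the main theorem are singled out among transformations~\eqref{eqTr}
by the vanishing of $P$ and~$S$. In each of them $\tilde n=n$ and $\tilde m=m$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Group & Equations & Conditions\\ \hline
$\Ga$ & all equations~\eqref{eqU} & $P=0$, \ $S=0$\\
$\Gb$ & $m=n+1$ & $P=0$\\
$\Gc$ & $m=1$, \ $h=\alpha f$, \ $\alpha$ constant
      & $S=0$, \ $P=n(\alpha-\tilde\alpha T_t)$, \ $\tilde\alpha$ constant
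\end{tabular}
\end{center}

To see that these are the groups of \cite[Theorem~3, Corollary~1 and Section~5]{VJPS},
we return to the variable~$u$. With $\psi=e^{s/n}$ and a nonzero constant~$\delta_0$,
formulas~\eqref{eqTr} and~\eqref{eqLaw} read
\begin{gather*}
\tilde u=\Psi u,\qquad \Psi=|T_t|^{-1/n}\psi,\qquad \delta_0X_x=\psi^{2n+2},\qquad
\tilde f=\frac{T_t\Psi^n}{X_x^2}f,\\
\frac{X_x^2}{\Psi^{n+1}}\,\tilde h\tilde u^{\tilde m}=hu^m-\frac Pn\,fu-\frac Sn\,u^{n+1},\qquad
\frac Sn=\psi^{n+1}\bigl(\psi^{-n-2}\psi_x\bigr)_x.
\end{gather*}
The condition $P=0$ means $T=\delta_1t+\delta_2$.
The condition $S=0$ means that $\psi^{-n-2}\psi_x$ is constant.
For $n\ne-1$ this says that $\psi^{-n-1}$ is affine, i.e.\ $X$ is linear fractional
and $\psi$ is a multiple of $|X_x|^{1/(2n+2)}$.
For $n=-1$ it says that $\ln\psi$ is affine, and $X$ is affine as well.
The source transforms by $\tilde h=\Psi^{n+1-m}h/X_x^2$ in~$\Ga$,
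by $\tilde h=(h-S/n)/X_x^2$ in~$\Gb$,
and by $\tilde h=\tilde\alpha\tilde f$ in the third group.
The last condition on~$P$ is equivalent to $e^{n\tilde\alpha T}T_t=\delta_1e^{n\alpha t}$, i.e.
\[
\frac{e^{n\tilde\alpha T}-1}{n\tilde\alpha}=\delta_1\frac{e^{n\alpha t}-1}{n\alpha}+\delta_2,
\]
where a fraction is replaced by its limit if $\alpha$ or $\tilde\alpha$ is zero.
These are the formulas of~\cite{VJPS}.
Their explicit form is not needed in the next section.

\section{Classification of form-preserving (admissible) transformations}\label{SecAdm}

For two sources of the form~\eqref{eqR}, the second relation in~\eqref{eqLaw} is
\begin{equation}\label{eqKey}
H(x)\,e^{\mu v}-T_t\tilde H(X)\,e^{\tilde\mu\sigma}\,e^{\tilde\mu v}
=P(t)+\frac{S(x)}{f(x)}\,e^v.
\end{equation}
Exponentials in~$v$ with distinct exponents are linearly independent.
This has three consequences.

\begin{enumerate}
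\item[(i)]
An exponent other than $0$ and~$1$ has a nonzero coefficient and is absent on the right,
so it must occur twice on the left.
Hence $\tilde\mu=\mu$ or $\{\mu,\tilde\mu\}=\{0,1\}$.

\item[(ii)]
$S=0$ unless $\mu=1$ or $\tilde\mu=1$.

\item[(iii)]
Let $H_0=H$ if $\mu=0$ and $H_0=0$ otherwise, and define $\tilde H_0$ likewise. Then
\[
H_0(x)-T_t\tilde H_0(X)=P(t),\qquad\text{and so}\qquad
\p_xH_0=T_t\,\p_x\bigl(\tilde H_0(X)\bigr).
\]
Thus $H_0$ and $\tilde H_0$ are both constant or both nonconstant.
If they are nonconstant then $T_t$ is constant and $P=0$.
Also $P=0$ if both of them vanish.
\end{enumerate}

These observations contain the main theorem.

\begin{theorem}[{\cite[Theorem~7]{VJPS}}]\label{ThmAdm}
Suppose that a point transformation takes equation~\eqref{eqU} to the equation of the same
class with the arbitrary elements $(\tilde f,\tilde h,\tilde n,\tilde m)$.
Then $\tilde n=n$, and either $\tilde m=m$ or $\{m,\tilde m\}=\{1,n+1\}$. Moreover:

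\begin{enumerate}\itemsep=0pt
\item[\rm a)]
if $m\ne1,n+1$, or if $m=1$ and $(h/f)_x\ne0$,
then $\tilde m=m$ and the transformation comes from~$\Ga$;
\item[\rm b)]
if $m=\tilde m=n+1$, it comes from~$\Gb$;
\item[\rm c)]
if $m=\tilde m=1$ and $(h/f)_x=0$, then $(\tilde h/\tilde f)_{\tilde x}=0$
and it comes from~$\Gc$;
\item[\rm d)]
if $m=1$ and $\tilde m=n+1$, then $(h/f)_x=0$, and it is a transformation from~$\Gc$
leading to an equation with $h=0$, followed by a transformation from~$\Gb$.
If $m=n+1$ and $\tilde m=1$, this applies to its inverse.
\end{enumerate}
\end{theorem}

\begin{proof}
The equality $\tilde\kappa=\kappa$ gives $\tilde n=n$, and then (i) gives the alternative for~$\tilde m$.

In case~a), either $\tilde\mu=\mu\ne0,1$ by~(i),
or $H_0$ is nonconstant and then $\tilde\mu=\mu=0$ by~(iii).
In both situations (ii) and~(iii) give $S=P=0$.
In case~b), (iii) gives $P=0$.
In case~c), (ii) gives $S=0$, and (iii) shows that $\tilde H$ is constant and $P=H-T_t\tilde H$.

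In case~d) we have $\tilde H_0=0$, so $H=P$ is constant by~(iii).
By~\eqref{eqLaw} the time part of the transformation produces the source $(H-P)/T_t=0$,
and it belongs to~$\Gc$ with $\tilde\alpha=0$.
The remaining factor is the space part, which has $P=0$ and belongs to~$\Gb$.
\end{proof}

Recall that a class is \emph{normalized} if its equivalence group
induces all its admissible transformations.

\begin{corollary}
Class~\eqref{eqU} is covered by the four normalized subclasses
\[
h\ne0,\ m\ne1,n+1;\qquad m=1,\ (h/f)_x\ne0;\qquad m=1,\ (h/f)_x=0;\qquad m=n+1.
\]
Only the last two of them meet. Their common part is the subclass $h=0$, which is also normalized.
\end{corollary}

Indeed, each subclass is preserved by its group, by Section~\ref{SecGroups} and~(iii),
and it has no other admissible transformations, by Theorem~\ref{ThmAdm}.
If $h=\tilde h=0$ then \eqref{eqKey} gives $P=S=0$.

\begin{example}
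Two classical transformations \cite[Chapter~10]{Ibr} are the simplest ways of cancelling
a source in~\eqref{eqKey}.
For $u_t=(u^nu_x)_x+\alpha u$, $\alpha\ne0$, we solve $P=n\alpha$ and get
$\tilde t=e^{n\alpha t}/(n\alpha)$, $\tilde u=e^{-\alpha t}u$.
For $u_t=(u^{-4/3}u_x)_x+3k^2u^{-1/3}$, $k\ne0$, we solve $S=-4k^2$ by $s=-4kx$ and get
$\tilde x=e^{-2kx}/(2k)$, $\tilde u=e^{3kx}u$.
\end{example}

\section{Lie symmetries}\label{SecLie}

The flow of a Lie symmetry consists of admissible transformations.
By Lemma~\ref{Lem} its generator is
$\tau(t)\p_t+\xi(x)\p_x+(\eta(x)-\tau_t)\p_v$, where $\p_v=n^{-1}u\p_u$.
Differentiation of~\eqref{eqTr} and~\eqref{eqLaw} at the identity gives
\begin{gather}
\xi_{xx}=2\kappa\eta_x,\qquad \eta=2\xi_x+\xi f_x/f,\label{eqL1}\\
\bigl(\xi H_x+(\mu\eta+(1-\mu)\tau_t)H\bigr)e^{\mu v}+\tau_{tt}+\eta_{xx}e^v/f=0.\label{eqL2}
\end{gather}
These conditions are also sufficient.
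The first one ensures that the flow consists of transformations~\eqref{eqTr},
which act on pairs $(f,R)$ by~\eqref{eqLaw},
and the other two say that the pair is stationary under this flow.

We solve them near a generic point, taking $m=n+1$ whenever $h=0$.
If $\xi=0$ then $\eta=0$ and $(1-\mu)\tau_tHe^{\mu v}+\tau_{tt}=0$.
This gives the operators in the three headings of Table~1.
It remains to find the Lie algebra~$\mathfrak g$ of the projections $\xi\p_x$ of symmetries.
Cases~1, 4 and~8 are those with $\mathfrak g=0$.

\begin{table}[t]\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{center}
\textbf{Table 1.} Group classification of class~\eqref{eqU}, numbered as in~\cite{VJPS}\\[1.5ex]
\begin{tabular}{|c|c|c|c|l|}
\hline
&$n$&$f$&$h$&Operators in addition to those of the heading\\
\hline
\multicolumn{5}{|c|}{$h\ne0$, \ $m\ne n+1$, \ and $(h/f)_x\ne0$ if $m=1$:\qquad $\p_t$}\\
\hline
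1&$\forall$&$\forall$&$\forall$&none\\
2&$\forall$&$f_1$&$\varepsilon h_1$&$(2b+d-np)t\p_t+\xi_1\p_x+(ax+p)u\p_u$\\
3&$\forall$&$1$&$\varepsilon$&$\p_x,\ \ 2(1-m)t\p_t+(n+1-m)x\p_x+2u\p_u$\\
\hline
\multicolumn{5}{|c|}{$h\ne0$, \ $m=1$, \ $(h/f)_x=0$:\qquad
$\p_t,\ \ e^{-\varepsilon nt}(\p_t+\varepsilon u\p_u)$}\\
\hline
4&$\forall$&$\forall$&$\varepsilon f$&none\\
5&$\forall$&$f_1$&$\varepsilon f$&$n\xi_1\p_x+(nax+2b+d)u\p_u$\\
6&$\ne-4/3$&$1$&$\varepsilon$&$\p_x,\ \ nx\p_x+2u\p_u$\\
7&$-4/3$&$1$&$\varepsilon$&$\p_x,\ \ 2x\p_x-3u\p_u,\ \ x^2\p_x-3xu\p_u$\\
\hline
\multicolumn{5}{|c|}{$m=n+1$ \ or \ $h=0$:\qquad $\p_t,\ \ nt\p_t-u\p_u$}\\
\hline
8&$\forall$&$\forall$&$\forall$&none\\
9&$\ne-4/3$&$1$&$\alpha x^{-2}$&$2t\p_t+x\p_x$\\
10&$\ne-4/3$&$1$&$\varepsilon$&$\p_x$\\
11&$\ne-4/3$&$1$&$0$&$\p_x,\ \ 2t\p_t+x\p_x$\\
12&$-4/3$&$e^x$&$\alpha$&$4\p_x-3u\p_u$\\
13&$-4/3$&$1$&$0$&$\p_x,\ \ 2t\p_t+x\p_x,\ \ x^2\p_x-3xu\p_u$\\
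\hline
\end{tabular}
\end{center}
Here $\varepsilon=\pm1$; $\alpha$, $a$, $b$, $c$, $d$, $p$ are constants,
$\alpha\ne0$ in Case~9, $\xi_1=(n+1)ax^2+bx+c\ne0$, and
\[
f_1=\exp\int\frac{d-(3n+4)ax}{\xi_1}\,dx,\qquad
h_1=\exp\int\frac{(n+1-m)p-2b-(3n+3+m)ax}{\xi_1}\,dx.
\]
Values of the arbitrary elements which admit a larger algebra are excluded from each row.
\end{table}

\medskip\noindent
\emph{The case $\mu\ne1$.}
Here \eqref{eqL2} gives $\eta_{xx}=0$.
We may thus write $\eta=nax+2b+d$ and $\xi=\xi_1$,
and for $\xi\ne0$ the second equation in~\eqref{eqL1} says that $f$ is a multiple of~$f_1$.
In the second block of the table, \eqref{eqL2} puts no further restriction on~$\xi$.
In the first block $\tau_t$ is constant by Theorem~\ref{ThmAdm}a.
We denote it by $2b+d-np$, and then \eqref{eqL2} says that $h$ is a multiple of~$h_1$.
Scalings of $t$ and~$u$ remove the constant factors except for the sign~$\varepsilon$.
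So $\dim\mathfrak g=1$ gives Cases~2 and~5.

Let $\dim\mathfrak g\ge2$. We can assume that $\mathfrak g$ contains $\p_x$ and $x\p_x$.
For $n=-1$ this is automatic.
For $n\ne-1$ it is achieved by a linear fractional change of~$x$, because
$\mathfrak g\subset\langle\p_x,x\p_x,x^2\p_x\rangle\cong\mathfrak{sl}(2,\mathbb R)$
and all two-dimensional subalgebras of $\mathfrak{sl}(2,\mathbb R)$ are conjugate~\cite{PW}.
Apply~\eqref{eqL1} to these two fields.
For $n\ne-1$ both $f_x/f$ and $xf_x/f$ are constant, so $f$ is constant.
For $n=-1$ both are affine, so $\ln|f|$ is affine,
and the transformation from~$\Ga$ with $X=x$, $s=-\ln|f|$ makes $f$ constant.
Then $\eta=2\xi_x$.
In the first block \eqref{eqL2} now shows that $H_x$ and $xH_x$ are constant multiples of~$H$,
so $H$ is constant in both blocks.
With $f=1$ and $h=\varepsilon$ the restrictions left on~$\xi$ are
\[
\xi_{xxx}=0,\qquad (1-4\kappa)\xi_{xx}=0,\qquad
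2\mu\xi_x+(1-\mu)\tau_t=0\ \ \text{if}\ \ \mu\ne0.
\]
Since $\kappa=1/4$ means $n=-4/3$, we obtain Cases~3, 6 and~7.

\medskip\noindent
\emph{The case $\mu=1$.}
In view of~\eqref{eqL1}, equation~\eqref{eqL2} reduces to $\tau_{tt}=0$ and
$n(\xi h_x+2\xi_xh)+\eta_{xx}=0$. We use the gauges chosen in~\cite{VJPS}.
The transformation with $T=t\sign f$, arbitrary~$s$ and $|X_x|=e^{2\kappa s}$
belongs to~$\Gb$ and gives $\tilde f=e^{(1-4\kappa)s}|f|$.

If $\kappa\ne1/4$, we make $f=1$.
Then $\xi$ is affine, $\eta$ is constant and $(\xi^2h)_x=0$.
After an affine change of~$x$, a nonzero $\mathfrak g$ is
$\langle x\p_x\rangle$, $\langle\p_x\rangle$ or $\langle\p_x,x\p_x\rangle$.
These are Cases~9, 10 and~11.
Transformations preserving $f=1$ have affine~$X$, so Cases~9 and~10 are inequivalent.

If $\kappa=1/4$, then \eqref{eqL1} shows that $\xi f_x/f$ is constant.
For nonconstant~$f$ we take $X=\ln|f|$ and get $f=e^x$.
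Then $\xi$ is constant, and $\xi\ne0$ forces $h$ to be constant (Case~12).
For constant~$f$ we solve the Riccati equation $S=nh$ and get $f=1$, $h=0$.
Then only $\xi_{xxx}=0$ remains (Case~13).

\medskip
Apart from Cases~9 and~10, any two rows differ in the block, in~$n$ or in $\dim\mathfrak g$.
We have arrived at the classification of~\cite{VJPS}.

\begin{theorem}\label{ThmLie}
Table~1 is a complete list of inequivalent cases for class~\eqref{eqU},
together with bases of the maximal Lie invariance algebras.
Equivalence is taken with respect to~$\Ga$ in the first two blocks
and with respect to~$\Gb$ in the third.
\end{theorem}

\begin{note}
The constants in Cases~2 and~5 are normalized by the discriminant of~$\xi_1$,
as in \cite[Lemma~1]{VPS12}. In Case~5 the parameters $p$ and~$q$ below are ignored.

Let $n\ne-1$, $\nu=(3n+4)/(n+1)$, $\rho=3+m/(n+1)$ and $q=(n+1-m)p-2b$.
The group~$\Ga$ multiplies $f$ and~$h$, up to constants, by $|X_x|^{-\nu/2}$ and $|X_x|^{-\rho/2}$.
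It brings $\xi_1$, up to a factor, to exactly one of $x$, $1$ and $x^2+1$,
for which $(f_1,h_1)$ is respectively
\[
\bigl(|x|^d,\,|x|^q\bigr),\qquad \bigl(e^{dx},\,e^{qx}\bigr),\qquad
\bigl((x^2+1)^{-\nu/2}e^{d\arctan x},\,(x^2+1)^{-\rho/2}e^{q\arctan x}\bigr).
\]
The linear fractional maps preserving $\langle\xi_1\p_x\rangle$ are, respectively,
the maps $x\mapsto\delta x^{\pm1}$, the affine maps,
and the rotations and reflections of the angle $\arctan x$.
Hence the only identifications of parameters are, respectively,
$(d,q)\sim(-d-\nu,-q-\rho)$, a common nonzero factor in $(d,q)$, and $(d,q)\sim(-d,-q)$.

For $n=-1$ an affine change gives $\xi_1=x$ or $\xi_1=1$.
The multiplier $\psi=e^{kx}$ removes $a$ in the first case and $d$ in the second.
In the second case a scaling of~$x$ then gives either $a=\pm1$, $p\ge0$, or $a=0$, $p=1$.

This is the list of parameters in~\cite{VJPS}, except that the denominator $n+m-1$
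printed in its first tuple should be $n-m+1$.
We have also made the sign of~$h$ explicit in Case~2.
\end{note}

A change of time with $P=n\varepsilon$ sends Cases~4--7 to equations with $h=0$.
By Theorem~\ref{ThmAdm}, the other rows have no equivalences beyond those already used.
Together with the dimensions in the table, this gives Theorems~5 and~6 of~\cite{VJPS}.

\begin{corollary}
With respect to all point transformations, Cases~1--3 and~8--13 form a complete list
for class~\eqref{eqFull}.
An equation of this class can be transformed to one with constant $f$, $g$ and~$h$
if its Lie invariance algebra has dimension at least four.
For $m\ne1,n+1$, dimension three suffices.
\end{corollary}

\section{Conclusion}

The admissible transformations, the equivalence groups and the Lie symmetries
of class~\eqref{eqFull} all follow from the transformation law~\eqref{eqLaw}.
This law also explains the special values of~$m$.
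A nonaffine change of time creates a source with $m=1$,
a nonprojective change of space creates one with $m=n+1$,
and no other source can be created.
The conservation laws and exact solutions found in~\cite{VJPS} have not been reconsidered here.

Lemma~\ref{Lem} and observations (i)--(iii) hold for every~$\kappa$,
whereas power nonlinearities give all values except $\kappa=1$.
The missing value is given by the equations $f(x)u_t=(e^{nu}u_x)_x+h(x)e^{mu}$, $n\ne0$,
with $v=nu$ and $\mu=m/n$.
The same proof therefore describes their admissible transformations,
which were obtained by a separate calculation in~\cite{VPS12}.
Since $\kappa$ is invariant, no point transformation links an equation
of this class with one of class~\eqref{eqFull}.

\end{document}
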